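\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Co}{Co}
\newcommand{\Qb}{\overline{Q}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof of non-dominance]{A short proof of non-dominance for zero entropy actions of amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lott proved that a free ergodic zero entropy action of a countable amenable group is not isomorphic to its generic extension. We give a short proof from the F\o lner condition and elementary properties of Shannon entropy. Its main step is an explicit formula that approximates any cocycle by cocycles with exact independence properties. No Rokhlin lemma or hyperfiniteness is needed, and the action does not have to be free or ergodic.
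\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions and results}
Throughout, $G$ is a countable discrete amenable group and $T$ is a measure preserving action of $G$ on a standard probability space $(X,\mu)$. The extensions of $T$ with fiber $I=[0,1]$ are the skew products $T_\alpha$, where $\alpha$ ranges over a Polish space $\Co(X)$ of cocycles (see section \ref{sec: cocycles}). One calls $T$ {\bf dominant} if $T_\alpha\simeq T$ for all $\alpha$ in some dense $G_\delta$ set. For free ergodic actions, the following is known.
\begin{enumerate}
\item Austin, Glasner, Thouvenot and Weiss \cite{AGTW} introduced dominance. They proved that it follows from positive entropy, and that for $G=\Z$ it fails in zero entropy.
\item Lott \cite{Lott} proved that it fails in zero entropy for every $G$.
\item Ryzhikov \cite[Section 6]{Ryz23} gave a second proof of this failure for $G=\Z$, using sequence entropy.
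\end{enumerate}
Our purpose is to give an elementary proof of (2), in a slightly more general form.

\begin{thm}\label{thm: main}
Let $(X,\mu,T)$ be a zero entropy action of $G$, not necessarily free or ergodic. Then $\{\alpha\in\Co(X):T_\alpha\simeq T\}$ is meager. In particular, $T$ is not dominant.
\end{thm}

The proof in \cite{Lott} compares Hamming covering numbers. It bounds them for $T$ using a finite generator theorem and the Shannon--McMillan theorem. It then perturbs a cocycle using hyperfiniteness of the orbit relation, measurable selection and Hoeffding's inequality. The proof in \cite{Ryz23} uses the Rokhlin lemma to show that the fiberwise conjugates of the product of $T$ with a Bernoulli shift are dense, and then shows by approximation that these extensions have almost independent iterates. To follow that route for general $G$ one would need the Rokhlin lemma for amenable groups, or hyperfiniteness.

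Here one formula, \eqref{eq: beta} below, gives both density and exact independence, and none of the tools just listed is used. Beyond basic facts about Shannon entropy and the weak topology, we need only Baire's theorem and the isomorphism theorem for atomless standard measure spaces.

\subsection{Outline}
Section \ref{sec: entropy} contains two entropy inequalities for $T$. Section \ref{sec: cocycles} reduces Theorem \ref{thm: main} to a density statement about cocycles, and section \ref{sec: construction} proves that statement.

\subsection{Acknowledgements}
Several ideas are borrowed. Testing a generic extension on the two halves of the fiber comes from \cite{AGTW,Lott}. The use of Shannon entropy along sparse sets in a category argument is due to Ryzhikov \cite{Ryz20,Ryz23}, building on Kushnirenko \cite{Kush}. Veprev \cite{Veprev} applied it to generic actions of amenable groups, using separated subsets of F\o lner sets as we do in Lemma \ref{lem: sparse}. Sampling a finite set at its smallest random label is Broder's min-wise hashing \cite{Broder}. Replacing a measure preserving map by an isomorphism that agrees with it on a finite partition is a standard device in the theory of weak containment \cite{KecGlobal}. The contribution of this note is the approximation of cocycles in section \ref{sec: construction} and the resulting proof.

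\section{Entropy along separated sets}\label{sec: entropy}

Let $(F_n)_{n\ge1}$ be a F\o lner sequence, so that $|gF_n\,\triangle\,F_n|/|F_n|\to0$ for all $g\in G$. For a finite partition $P$ of $X$ and a finite set $L\subseteq G$, put $P_{T,L}=\bigvee_{g\in L}(T^g)^{-1}P$. Shannon entropy $H$ is computed in base $2$. The action $T$ has {\bf zero entropy} if $H(P_{T,F_n})/|F_n|\to0$ for every finite partition $P$.

\begin{defn}
Let $F\subseteq G$ be finite and nonempty. A finite set $L\subseteq G$ is {\bf $F$-separated} if the sets $g^{-1}F$, $g\in L$, are pairwise disjoint.
\end{defn}

\begin{lem}\label{lem: sparse}
Suppose $T$ has zero entropy. For every finite partition $P$ and every finite nonempty $F\subseteq G$, there is an $F$-separated set $L$ with $H(P_{T,L})<|L|/2$.
\end{lem}

\begin{proof}
Choose $n$ with $H(P_{T,F_n})<|F_n|/(2|F|^2)$, and let $L$ be a maximal $F$-separated subset of $F_n$. For each $g\in F_n$, maximality gives $h\in L$ such that $g^{-1}F$ meets $h^{-1}F$, that is, $g\in FF^{-1}h$. Hence $|F_n|\le|F|^2|L|$, and $H(P_{T,L})\le H(P_{T,F_n})<|L|/2$.
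\end{proof}

Fix a countable family of sets that is dense in the measure algebra of $(X,\mu)$, and let $\mathcal P$ consist of the partitions $\{A,X\setminus A\}$ with $A$ in this family.

\begin{lem}\label{lem: countable}
For every two-cell partition $Q$ of $X$ there is $P\in\mathcal P$ such that
\[
H(Q_{T,L})\ \le\ H(P_{T,L})+|L|/2\qquad\text{for all finite }L\subseteq G.
\]
\end{lem}

\begin{proof}
The conditional entropy $H(Q\mid P)$ is continuous in the cells of $P$ and vanishes at $P=Q$, so some $P\in\mathcal P$ has $H(Q\mid P)\le1/2$. By subadditivity and invariance of $\mu$,
\[
H(Q_{T,L})\ \le\ H(P_{T,L})+\sum_{g\in L}H\big((T^g)^{-1}Q\mid (T^g)^{-1}P\big)\ =\ H(P_{T,L})+|L|\,H(Q\mid P).\qedhere
\]
\end{proof}

\section{The space of extensions}\label{sec: cocycles}

Let $m$ be Lebesgue measure on $I$. We identify sets and maps that agree almost everywhere. The group $\aut(I,m)$ of measure preserving automorphisms is Polish in the weak topology, in which $\phi_n\to\phi$ means that $m(\phi_n^{-1}E\,\triangle\,\phi^{-1}E)\to0$ for all Borel $E$. For this it suffices that
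\begin{equation}\label{eq: weak}
m(E\cap\phi_n^{-1}E')\ \to\ m(E\cap\phi^{-1}E')\qquad\text{for all dyadic intervals }E,E'.
\end{equation}
Indeed, \eqref{eq: weak} extends to Borel sets by additivity and approximation, and one can then take $E=\phi^{-1}E'$.

A {\bf cocycle} $\alpha$ consists of measurable maps $\alpha_g:X\to\aut(I,m)$, $g\in G$, such that $\alpha_{hg}(x)=\alpha_h(T^gx)\,\alpha_g(x)$ almost everywhere. Its skew product is the action
\[
T_\alpha^g(x,t)\ =\ (T^gx,\alpha_g(x)t)
\]
on $(X\times I,\mu\times m)$. The set $\Co(X)$ of cocycles is a Polish space in which $\alpha^{(n)}\to\alpha$ if and only if $\alpha^{(n)}_g\to\alpha_g$ in $\mu$-measure for every $g$. This is the topology used in \cite{Lott}.

Let $\pi=\{[0,1/2),[1/2,1]\}$ and $\Qb=\{X\times E:E\in\pi\}$. The cells of $\Qb_{T_\alpha,L}$ are indexed by the tuples $(E_g)\in\pi^L$, and their measures are
\begin{equation}\label{eq: cell}
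\int_X m\Big(\bigcap_{g\in L}\alpha_g(x)^{-1}E_g\Big)\,d\mu(x).
\end{equation}
The integrand is a bounded continuous function of $(\alpha_g(x))_{g\in L}$. So \eqref{eq: cell} is continuous in $\alpha$, and therefore so is $H(\Qb_{T_\alpha,L})$.

We will deduce the theorem from the following statement, which holds for every action $T$.

\begin{prop}\label{prop: dense}
Every $\alpha\in\Co(X)$ is the limit of cocycles $\beta^{(n)}$ such that
\[
H\big(\Qb_{T_{\beta^{(n)}},L}\big)\ =\ |L|\qquad\text{for every $F_n$-separated set }L.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main}, assuming Proposition \ref{prop: dense}]
For $P\in\mathcal P$, consider the closed set
\[
\mathcal C_P\ =\ \big\{\alpha\in\Co(X):H(\Qb_{T_\alpha,L})\le H(P_{T,L})+|L|/2\ \text{ for all finite }L\subseteq G\big\}.
\]
No cocycle $\beta^{(n)}$ from Proposition \ref{prop: dense} lies in $\mathcal C_P$, because Lemma \ref{lem: sparse} provides an $F_n$-separated $L$ with $H(P_{T,L})+|L|/2<|L|$. These cocycles are dense, so $\mathcal C_P$ is nowhere dense.

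If $T_\alpha\simeq T$, an isomorphism carries $\Qb$ to a two-cell partition $Q$ of $X$ with $H(Q_{T,L})=H(\Qb_{T_\alpha,L})$ for all $L$. By Lemma \ref{lem: countable}, $\alpha\in\mathcal C_P$ for some $P\in\mathcal P$. Thus $\{\alpha:T_\alpha\simeq T\}$ lies in the meager set $\bigcup_{P\in\mathcal P}\mathcal C_P$. By Baire's theorem it contains no dense $G_\delta$ set.
\end{proof}

\section{Proof of Proposition \ref{prop: dense}}\label{sec: construction}

The idea is to replace the fiber by independent copies of itself, one for each element of $G$, and to read only one copy, chosen at random from a F\o lner set. A fixed translation of that set rarely changes the choice, while disjoint translates give independent readings.

\subsection{Setup}
Let $\Omega=(I\times I)^G$ with the product Lebesgue measure $\P$, and write its points as $\omega=(u_h,t_h)_{h\in G}$. For $g\in G$ and $\phi\in\aut(I,m)$, define
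\[
S(g,\phi)\,\omega\ =\ (u_{g^{-1}h},\ \phi\, t_{g^{-1}h})_{h\in G}.
\]
Shifting the indices commutes with applying $\phi$ to every $t_h$, so $S$ is a homomorphism from the direct product $G\times\aut(I,m)$ to $\aut(\Omega,\P)$. It is continuous in $\phi$, since the preimage under $S(g,\phi)$ of a measurable rectangle depends only on finitely many sets $\phi^{-1}E$.

For a finite nonempty $A\subseteq G$, define $\tau_A:\Omega\to I$ by
\[
\tau_A(\omega)\ =\ t_a,\qquad\text{where $a$ is the almost surely unique element of $A$ that minimizes $u_a$.}
\]

\begin{lem}\label{lem: sample}
For finite nonempty $A,B\subseteq G$, the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\tau_A$ has law $m$ and depends only on the coordinates indexed by $A$.
\item $\tau_A\circ S(g,\phi)=\phi\circ\tau_{g^{-1}A}$.
\item $\P(\tau_A\ne\tau_B)\le|A\,\triangle\,B|/|A\cup B|$.
\end{enumerate}
\end{lem}

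\begin{proof}
Part (a) holds because $(t_h)$ is independent of $(u_h)$. For (b), note that $a$ minimizes $u_{g^{-1}a}$ over $A$ exactly when $g^{-1}a$ minimizes $u$ over $g^{-1}A$. For (c), the minimizer of $u$ over $A\cup B$ is uniformly distributed on $A\cup B$, and $\tau_A=\tau_B$ whenever it falls in $A\cap B$.
\end{proof}

\subsection{The approximating cocycles}
Let $n\ge1$. If $E$ is a dyadic interval of length $2^{-n}$, then by Lemma \ref{lem: sample}(a), $\tau_{F_n}^{-1}E$ and $E$ are atomless standard measure spaces of equal mass. Hence they are isomorphic \cite[Theorem 17.41]{KecCDST}. Combining these $2^n$ isomorphisms gives an isomorphism $\theta_n:(\Omega,\P)\to(I,m)$ such that
\[
\theta_n^{-1}E\ =\ \tau_{F_n}^{-1}E\qquad\text{for every dyadic interval $E$ of length at least }2^{-n}.
\]
Put $\rho_n(g,\phi)=\theta_n\,S(g,\phi)\,\theta_n^{-1}\in\aut(I,m)$. For the same intervals $E$, Lemma \ref{lem: sample}(b) gives
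\begin{equation}\label{eq: key}
\theta_n^{-1}\big(\rho_n(g,\phi)^{-1}E\big)\ =\ S(g,\phi)^{-1}\tau_{F_n}^{-1}E\ =\ \{\phi\,\tau_{g^{-1}F_n}\in E\}.
\end{equation}
Given $\alpha\in\Co(X)$, define
\begin{equation}\label{eq: beta}
\beta^{(n)}_g(x)\ =\ \rho_n\big(g,\alpha_g(x)\big).
\end{equation}
This is measurable in $x$ because $\rho_n$ is continuous in $\phi$. It is a cocycle because $\rho_n$ is a homomorphism and $(hg,\alpha_{hg}(x))=(h,\alpha_h(T^gx))\cdot(g,\alpha_g(x))$ in $G\times\aut(I,m)$.

\subsection{Convergence and independence}
Fix $g$, $\phi$ and dyadic intervals $E,E'$. For large $n$, \eqref{eq: key} and Lemma \ref{lem: sample}(a) give
\begin{align*}
m\big(E\cap\rho_n(g,\phi)^{-1}E'\big)\ &=\ \P\big(\tau_{F_n}\in E,\ \phi\,\tau_{g^{-1}F_n}\in E'\big),\\
m(E\cap\phi^{-1}E')\ &=\ \P\big(\tau_{F_n}\in E,\ \phi\,\tau_{F_n}\in E'\big).
\end{align*}
By Lemma \ref{lem: sample}(c), these differ by at most $|g^{-1}F_n\,\triangle\,F_n|/|F_n|$, which tends to $0$. So $\rho_n(g,\phi)\to\phi$ by \eqref{eq: weak}. Thus $\beta^{(n)}_g(x)\to\alpha_g(x)$ for all $g$ and $x$, and hence $\beta^{(n)}\to\alpha$.

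Finally, let $L$ be $F_n$-separated, and fix $(E_g)\in\pi^L$ and $x\in X$. By \eqref{eq: key}, $\theta_n^{-1}$ carries the sets $\beta^{(n)}_g(x)^{-1}E_g$, $g\in L$, to the events
\[
\{\alpha_g(x)\,\tau_{g^{-1}F_n}\in E_g\},\qquad g\in L.
\]
By Lemma \ref{lem: sample}(a), these events have probability $1/2$ and depend on the disjoint blocks of coordinates $g^{-1}F_n$. They are therefore independent, and their intersection has probability $2^{-|L|}$. By \eqref{eq: cell}, every cell of $\Qb_{T_{\beta^{(n)}},L}$ has measure $2^{-|L|}$, so this partition has entropy $|L|$. This proves Proposition \ref{prop: dense}, and with it Theorem \ref{thm: main}. \qed

\end{document}
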